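\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
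\newcommand{\fm}{\mathfrak m}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Symmetric straightening laws and minuscule flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Standard monomial theory degenerates a Grassmannian into the toric variety of a poset polytope, and then into the monomial variety of a lattice. We solve the inverse problem of finding all smooth projective varieties with such a theory. Namely, the coordinate ring of a smooth variety is a symmetric algebra with straightening laws on a lattice if and only if the variety is a product of minuscule flag varieties. Neither a group action nor distributivity of the lattice is assumed. We also show that the integral symmetric algebras with straightening laws on a minuscule lattice all belong to one flat family over a space of matrices, whose general member is the flag variety. Consequently, every relative poset polytope of a minuscule poset, in every Lie type, gives a toric degeneration of the flag variety, while the Hibi variety of any other poset has no equivariant smoothing.
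\end{abstract}

\maketitle

\section*{Introduction}

Degenerations of flag varieties go back to Hodge's straightening of products of Pl\"ucker coordinates (\cite{Ho}). Seshadri extended it to all minuscule flag varieties (\cite{Se}), and De Concini, Eisenbud and Procesi axiomatized it in the notion of an algebra with straightening laws (\cite{DEP}). Gonciulea and Lakshmibai (\cite{GL}) used the shape of the straightening relations to degenerate minuscule varieties into the toric varieties of order polytopes, known as Hibi varieties (\cite{H}).

It has since become clear that the Grassmannian carries many straightening laws on the same lattice. One of them comes from PBW-semistandard tableaux and leads to the chain polytope (\cite{M1}), and there are similar theories for all chain-order polytopes (\cite{M2}). Feigin and Makhlin (\cite{FM}) introduced the larger family of relative poset polytopes and described the degenerations lying between their toric varieties and the common monomial variety. In this paper we look in the opposite direction and ask what lies above the toric varieties. Which smooth varieties can be degenerated in this way, and in how many ways?

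All the straightening laws just mentioned are of the following kind. We work over $\bC$. For a finite lattice $\cL$ let $\bC[\cL]$ be the polynomial ring in variables $X_a$, $a\in\cL$. A monomial is \emph{standard} if its indices are pairwise comparable.

\begin{definition*}
A \emph{symmetric straightening law} on $\cL$, or simply a \emph{law}, is a collection $r$ of quadrics
\[
q_{ab}=X_aX_b-\sum_{c\le a\wedge b,\ d\ge a\vee b} r^{ab}_{cd}\,X_cX_d,
\]
one for each incomparable pair $\{a,b\}$, such that the standard monomials form a basis of $R(r)=\bC[\cL]/\langle q_{ab}\rangle$. We write $V(r)=\Proj R(r)\subset\bP(\bC^\cL)$.
\end{definition*}

In other words, $R(r)$ is a homogeneous algebra with straightening laws both on $\cL$ and on the dual lattice; the word ``symmetric'' is from \cite{BV}. By a \emph{minuscule variety} we mean a Segre product of Grassmannians, spinor varieties, even-dimensional quadrics and copies of $E_6/P_1$ and $E_7/P_7$, each in its minimal embedding. Our first result is a converse to the theorems of Hodge and Seshadri.

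\begin{customthm}{A}\label{thmA}
Let $\cL$ be a finite lattice and let $V\subset\bP(\bC^\cL)$ be a smooth variety. The following are equivalent, up to a linear change of coordinates.
\begin{enumerate}[label=(\roman*)]
\item $V=V(r)$ for a symmetric straightening law $r$ on $\cL$.
\item The coordinate ring of $V$ degenerates to the Stanley--Reisner ring of $\cL$ equivariantly for a $\bC^*$-action whose weights strictly increase along $\cL$.
\item $V$ is a minuscule variety and $\cL$ is its lattice of Schubert varieties.
\end{enumerate}
\end{customthm}

Thus the group is recovered from smoothness and the shape of the equations alone. Symmetry cannot be omitted from (i), see Example~\ref{quadrics}.

Now let $F$ be a minuscule variety. Its lattice is the lattice $\cJ(P)$ of order ideals in a \emph{minuscule poset} $P$. Call a pair $\de$ of distinct elements of $P$ a \emph{fork} if they cover a common element. Every fork is the middle of a maximal double-tailed diamond, with $m_\de$ elements below it and $m_\de$ elements above it. For $\Gr(k,n)$ there are $(k-1)(n-k-1)$ forks and all $m_\de=1$.

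\begin{customthm}{B}\label{thmB}
There is a flat family of laws $r_M$ on $\cJ(P)$, parametrized by all tuples $M=(M_\de)$ of square matrices of sizes $m_\de+1$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If all $M_\de$ are invertible, then $V(r_M)$ is projectively equivalent to $F$. Otherwise it is singular.
\item Every law $r$ on $\cJ(P)$ for which $R(r)$ is a domain becomes one of the $r_M$ after rescaling the variables.
\end{enumerate}
In particular, every irreducible variety with a symmetric straightening law on $\cJ(P)$ is a flat degeneration of $F$. This includes the toric varieties of all relative poset polytopes of $P$.
\end{customthm}

Let us indicate the closest earlier work. Proctor determined which Bruhat orders are lattices (\cite{P1}), which concerns varieties already known to be homogeneous. Hibi and Li asked for a description of the toric symmetric laws, which they call compatible (\cite[Question 4.1]{HL}). B\u anaru and Ene (\cite{BE}) found the posets having only one such law. The last assertion of Theorem~\ref{thmB} is known for order polytopes (\cite{GL}), for chain polytopes (\cite{BD,FFL}), and for chain-order polytopes in type A (\cite{Fu,M2}). The papers \cite{FM,Fu,M2} also treat multiprojective embeddings of flag varieties, which we do not consider. Our construction of the $r_M$ can be seen as a continuous and type-independent analog of the pipe dream permutations in \cite{M2}. The role of double-tailed diamonds in the classical relations was studied by Lax (\cite{L}). We rely on Proctor's theory of $d$-complete posets, and at one point we use the hard Lefschetz theorem in the manner of Stanley (\cite{St}).

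Section~\ref{prelim} collects the basic properties of laws and the facts we need about minuscule posets. In Section~\ref{smooth} we show that smoothness forces the lattice to be minuscule. In Section~\ref{classification} we describe the laws on a minuscule lattice, prove both theorems and apply them to poset polytopes.

\section{Preliminaries}\label{prelim}

In a poset, $\dn S$ and $\up S$ denote the order ideal and the order filter generated by $S$. The set $S$ is \textbf{convex} if $S=\dn S\cap\up S$. For an order ideal $J$ we abbreviate $J\cup\{a\}$ to $J+a$. We assume $|\cL|\ge2$.

\subsection{Straightening laws}

A \textbf{term} is a quadruple $(a,b;c,d)$ with $a,b$ incomparable, $c\le a\wedge b$ and $d\ge a\vee b$. Choose a strictly increasing function $\rho:\cL\to\bZ$ and give $X_a$ the weight $3^{\rho(a)}$. The \textbf{excess} of a term is the weight of $X_cX_d$ minus that of $X_aX_b$. It is positive. Hence straightening, i.e.\ the repeated replacement of $X_aX_b$ by $\sum r^{ab}_{cd}X_cX_d$, always terminates. It also follows that the $q_{ab}$ form a Gr\"obner basis and that $R(r)$ degenerates to the Stanley--Reisner ring $R(0)$. If $\cL$ is distributive, then $R(0)$ is reduced and Cohen--Macaulay, and therefore so is $R(r)$ (see \cite{DEP}).

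A law on $\cL$ is also a law on the dual lattice, so each statement below has a dual version.

\begin{lemma}\label{restriction}
Let $S\subset\cL$ be convex. Setting $X_z=0$ for all $z\notin S$ kills every $q_{ab}$ with $\{a,b\}\not\subset S$. If $S$ is an interval, the remaining quadrics form a law on $S$.
\end{lemma}
\begin{proof}
Let $(a,b;c,d)$ be a term. If $a\notin\up S$, then $c\notin\up S$, and if $a\notin\dn S$, then $d\notin\dn S$. This gives the first claim. It also shows that the ideal $\langle X_z\mid z\notin S\rangle\subset R(r)$ is spanned by the standard monomials divisible by one of its generators, which gives the second.
\end{proof}

A term $(a,b;c,d)$ is \textbf{elementary} if every element of $[c,d]\setminus\{a,b\}$ is comparable with both $a$ and $b$.

\begin{lemma}\label{elementary}
The coefficients of a law are polynomials, depending only on $\cL$, in its elementary coefficients. Hence a law is determined by its elementary coefficients, and the tuples of elementary coefficients that occur form a Zariski closed set.
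\end{lemma}
\begin{proof}
Suppose $(a,b;c,d)$ is not elementary, say $z\in[c,d]\setminus\{a,b\}$ is incomparable with $b$. Straighten $X_aX_bX_z$ in two ways, starting with $X_aX_b$ or with $X_bX_z$ and continuing by any fixed rule. In both cases the coefficient of the standard monomial $X_cX_zX_d$ is a sum of products of coefficients of $r$ whose excesses add up to the excess of $(a,b;c,d)$. In the first case the only product with a single factor is $r^{ab}_{cd}$. In the second there is no such product, since $a\notin\{c,z,d\}$. So $r^{ab}_{cd}$ is a polynomial in coefficients of smaller excess, and we conclude by induction. The last claim holds because being a law is a closed condition by Buchberger's criterion.
\end{proof}

\subsection{Equivariant deformations}

Let $w:\cL\to\bZ$ be strictly increasing and let $\cO$ be the ring of convergent power series in $t$. An \textbf{equivariant deformation} of $R(0)$ is an $\cO$-flat quotient of $\cO\otimes\bC[\cL]$ which is graded both by degree and by $w$ and equals $R(0)$ at $t=0$. The next fact shows that symmetry is automatic in the equivariant setting.

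\begin{proposition}\label{equivariant}
After a linear change of coordinates over $\cO$, every equivariant deformation of $R(0)$ is a family of symmetric straightening laws.
\end{proposition}
\begin{proof}
By Nakayama's lemma the standard monomials form an $\cO$-basis. The ideal is generated by relations $X_aX_b=\sum r^{ab}_{cd}X_cX_d$ with $r^{ab}_{cd}\in t\cO$, where now the sum is over all $c\le d$ with $w(c)+w(d)=w(a)+w(b)$.

Distinct elements of equal weight are incomparable. Substitute $X_b\mapsto X_b+\sum_z s_{bz}X_z$, where $z\ne b$ and $w(z)=w(b)$. At $t=0$ this makes $r^{bz}_{zz}$ equal to $-s_{bz}$ up to terms of second order in $s$. By the implicit function theorem we may therefore assume that all $r^{bz}_{zz}=0$.

Call $r^{ab}_{cd}$ bad if $(a,b;c,d)$ is not a term. Suppose all bad coefficients are divisible by $t^k$ and consider one of them. If $c$ and $d$ were both comparable with $a$ and with $b$, the condition on weights would make $(a,b;c,d)$ a term. Leaving aside the coefficients just made zero, we may thus assume that some $z\in\{c,d\}\setminus\{a,b\}$ is incomparable with $b$. (If $\{c,d\}=\{a,z\}$, this is because $w(z)=w(b)$.)

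Straighten $X_aX_bX_z$ modulo $t^{k+1}$ in the same two ways as above and compare the coefficients of $X_cX_zX_d$. If no bad coefficient is used, we only reach standard monomials with least index $\le a\wedge b$ and greatest index $\ge a\vee b$, and this monomial is not among them. A bad coefficient times any other coefficient vanishes modulo $t^{k+1}$. So the first way gives $r^{ab}_{cd}$, while the second gives $0$ or $r^{bz}_{zz}=0$. Hence all bad coefficients are divisible by $t^{k+1}$, and by induction they vanish.
\end{proof}

\subsection{Minuscule posets and \texorpdfstring{$d$}{d}-complete posets}

A \textbf{double-tailed diamond} is a poset
\[
w_m<\dots<w_1<a,b<y_1<\dots<y_m,\qquad m\ge1,
\]
in which only $a$ and $b$ are incomparable. Removing $y_m$ gives a \textbf{truncated diamond}. A finite poset is \textbf{$d$-complete} if the following hold.
\begin{enumerate}[label=(D\arabic*)]
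\item Every convex truncated diamond can be completed, by an element covering its maximal elements, to an interval which is a double-tailed diamond.
\item The top of such an interval covers no element outside of it.
\item No two convex truncated diamonds differ only in their minimal elements.
\end{enumerate}

\begin{theorem}[\cite{P2,Ste}, see {\cite[Section 2]{NO}}]\label{coloring}
Let $P$ be a connected $d$-complete poset. There is a tree $\Gamma$ and a surjective coloring $\kappa$ of $P$ by the vertices of $\Gamma$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Elements of equal or adjacent colors are comparable, and the elements of a covering pair have adjacent colors.
\item In an interval which is a chain all colors are distinct.
\item The ends of an interval which is a double-tailed diamond have equal colors.
\item View $\Gamma$ as a simply laced Dynkin diagram. Let $p_1,\dots,p_n$ be a linear extension of $P$ and let $\la$ be the fundamental weight of color $\kappa(p_n)$. Then $P$ is the heap of the reduced word $w_P=s_{\kappa(p_1)}\cdots s_{\kappa(p_n)}$, and $w_P$ is $\la$-minuscule: when it is applied to $\la$, each successive reflection subtracts its simple root exactly once.
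\end{enumerate}
\end{theorem}

The connected \textbf{minuscule posets} are those for which $\Gamma$ is of finite type and $w_P\la$ is the lowest weight in the orbit of $\la$. In this case $\la$ is a minuscule weight by (d). General minuscule posets are disjoint unions of connected ones.

A minuscule poset $P$ determines a simply connected semisimple group $G$, a minuscule representation $U$ and the closed orbit $F\subset\bP(U)$. These $F$ are exactly the minuscule varieties. The space $U$ has a weight basis $v_J$, $J\in\cJ(P)$. Up to nonzero scalars, the Chevalley generator $e_i$ (resp.\ $f_i$) adds to $J$ (resp.\ removes from $J$) an element of color $i$ if this can produce an order ideal, and kills $v_J$ otherwise (see \cite{P1,G}).

\begin{theorem}[\cite{Se}, see also \cite{GL}]\label{seshadri}
In the coordinates dual to the $v_J$, the homogeneous coordinate ring of $F$ is $R(r^0)$ for a law $r^0$ on $\cJ(P)$.
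\end{theorem}

The theorem is usually stated for simple $G$. It passes to Segre products by straightening in each factor.

\section{Lattices of smooth varieties}\label{smooth}

Throughout this section $r$ is a law on $\cL$ and $V(r)$ is smooth, except in Lemma~\ref{support}, which holds for every law.

\subsection{Distributivity}

In the next two lemmas $a$ and $b$ are distinct elements covering $j\in\cL$, and $c\le j$ is such that $[c,a]$ and $[c,b]$ are chains. Denote $S=[c,a]\cup[c,b]$.

\begin{lemma}\label{independence}
The linear forms $\ell_e=\sum_d r^{ab}_{ed}X_d$ with $e\in[c,j]$ are linearly independent.
\end{lemma}
\begin{proof}
Suppose $\sum x_e\ell_e=0$ is a nontrivial relation. Let $x\in\bC^\cL$ have coordinates $x_e$ on $[c,j]$ and $0$ elsewhere. Let $\fm$ be its maximal ideal and let $I$ be the ideal of the law. Setting the variables outside $S$ to zero sends $q_{ab}$ to $X_aX_b$ and all other generators of $I$ to zero. Hence $x$ lies on the cone over $V(r)$ and $q_{ab}\notin\fm I$. Since the cone is smooth at $x$, the map $I/\fm I\to\fm/\fm^2$ is injective. But the differential of $q_{ab}$ at $x$ is $-\sum x_e\ell_e=0$.
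\end{proof}

\begin{lemma}\label{support}
Suppose that $c=j$ or that $\cL$ is distributive. If $r^{ab}_{cd}\ne0$, then every $z\in[c,d]\setminus S$ satisfies $z\ge a\vee b$.
\end{lemma}
\begin{proof}
We use induction on the length of $[c,j]$. By Lemma~\ref{restriction} we may assume that $c$ is the least element of $\cL$. Take a minimal $z$ violating the claim, say $z\not\ge b$. Then $z$ is incomparable with $b$, and all smaller elements lie in the chain $[c,a]$. We compute in two ways the coefficient of $X_cX_zX_d$ in $X_aX_bX_z$. Note that $X_cX_zX_d$ has only one index in $[c,a]$.

Straightening $X_bX_z$ first gives monomials $X_eX_aX_f$ with $e\in[c,a]$ and $f\ge b$. Such a monomial is either standard or turns in one step into standard monomials $X_eX_{e'}X_{f'}$ with $e'\le a\le f'$. All of these have two indices in $[c,a]$, so the coefficient is $0$.

Straightening $X_aX_b$ first gives $\sum r^{ab}_{ef}X_eX_zX_f$. If $f\not\ge z$, one more step produces standard monomials $X_eX_{e'}X_{f'}$ with $e'<z$ and $f'\ge a$, again with two indices in $[c,a]$. Suppose $f\ge z$ and $e>c$. Then $\cL$ is distributive, so $b\wedge(z\vee e)=(b\wedge z)\vee e\le j$. Thus $z\vee e$ is an element of $[e,f]\setminus S$ which is not above $b$, and $r^{ab}_{ef}=0$ by induction. The remaining monomials have $e=c$ and $f\ge z$, so they are standard. The coefficient is therefore $r^{ab}_{cd}\neq0$, a contradiction.
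\end{proof}

\begin{proposition}
The lattice $\cL$ is distributive.
\end{proposition}
\begin{proof}
Let $a\ne b$ cover $j$. By Lemma~\ref{independence} some $r^{ab}_{jd}\ne0$, and Lemma~\ref{support} gives $[j,a\vee b]=\{j,a,b,a\vee b\}$. Together with the dual statement this shows that $\cL$ is modular and that no interval of length two has three atoms. A finite modular lattice with this property is distributive (see \cite{B}).
\end{proof}

From now on $\cL=\cJ(P)$. In particular, $R(r)$ is Cohen--Macaulay, so $V(r)$ is connected and hence irreducible, of dimension $n=|P|$.

\subsection{Forks, tails and necks}

\begin{definition}
Let $a,b\in P$ be incomparable. Their \textbf{neck} $N(a,b)$ is the set of $y>a,b$ such that each element of $\dn y$ either lies in $\dn\{a,b\}$ or is greater than both $a$ and $b$. Their \textbf{tail} $T(a,b)$ is defined dually.
\end{definition}

\begin{lemma}\label{count}
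Let $W$ be a chain of elements smaller than both $a$ and $b$ such that $W\cup\{a,b\}$ is convex. Then $N(a,b)$ has at least $|W|+1$ order ideals.
\end{lemma}
\begin{proof}
The sets $J=\dn\{a,b\}\setminus\{a,b\}$ and $C=J\setminus W$ are order ideals, and the intervals $[C,J+a]$, $[C,J+b]$ are chains. Lemma~\ref{independence} provides $|W|+1$ independent linear forms. By Lemma~\ref{support} they involve only those $X_D$ for which all elements of $D\setminus(J+a+b)$ are above both $a$ and $b$. Such a difference is an order ideal in $N(a,b)$.
\end{proof}

Recall that a \textbf{fork} is a pair of distinct elements of $P$ covering a common element.

\begin{lemma}\label{forks}
\hfill
\begin{enumerate}[label=(\alph*)]
\item Two distinct elements form a fork if and only if some element covers both.
\item The graph on $P$ whose edges are the forks has no cycles. In particular, each element has at most two upper and at most two lower covers.
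\item Let $Y$ consist of elements greater than both $a$ and $b$, and let $\{a,b\}\cup Y$ be convex. Then $Y$ is an order ideal in $N(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The neck of a fork is nonempty by Lemma~\ref{count}, and a minimal element of the neck covers precisely the two elements of the fork. The converse is dual.

(b) Given a cycle $a_1,\dots,a_k$ with $k\ge3$, choose $a'_i$ covering precisely $a_i$ and $a_{i+1}$ (indices modulo $k$). The $a'_i$ are distinct and form a new cycle with $a'_i>a_i$. This cannot be repeated forever.

(c) It suffices to show, by induction upwards, that all lower covers of $y\in Y$ lie in $\{a,b\}\cup Y$. If $y$ is minimal in $Y$, it covers $a$ and $b$, and nothing else by (b). Otherwise it covers some $y'\in Y$. If $x$ is another lower cover of $y$, then $x$ and $y'$ cover a common element $u$ by (a). By induction $u\in\{a,b\}\cup Y$, and by convexity the same holds for $x$.
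\end{proof}

The next lemma is the only global ingredient of the proof. We write $P_1\oplus P_2$ for the ordinal sum, in which all of $P_1$ lies below all of $P_2$.

\begin{lemma}\label{lefschetz}
Suppose a connected component of $P$ has the form $P_1\oplus P_2$, where $P_2$ has two distinct minimal elements. Then $|P_2|\ge|P_1|+2$.
\end{lemma}
\begin{proof}
Let $Z_J$ and $Z^J$ be the subschemes of $V(r)$ given by the intervals $[\varnothing,J]$ and $[J,P]$. They are reduced and have pure dimensions $|J|$ and $n-|J|$. For $|J|=|J'|$ the intersection $Z_J\cap Z^{J'}$ is a point if $J=J'$ and is empty otherwise. Hence the homology classes $[Z_J]$ are linearly independent. Counting standard monomials shows that the hyperplane $X_J=0$ cuts out on $Z_J$ the reduced union of the $Z_{J'}$ with $J'$ covered by $J$. So for the hyperplane class $h$ the product $h\cdot[Z_J]$ is the sum of these $[Z_{J'}]$.

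Let $a,b$ be minimal in $P_2$ and let $P_3$ be the union of the other components of $P$. The class
\[
\zeta=[Z_{(P_1+a)\cup P_3}]-[Z_{(P_1+b)\cup P_3}]
\]
is nonzero and has complex dimension $i=|P_1|+1+|P_3|$. Each of $P_1+a$ and $P_1+b$ covers only $P_1$. So when we multiply by $h$ the summands in which $a$ or $b$ is removed cancel, and $h^{|P_3|+1}\zeta=0$. By the hard Lefschetz theorem $h^s$ is injective on $H_{2i}(V(r),\bC)$ for $0\le s\le 2i-n$. Therefore $2i-n\le|P_3|$, which is the required inequality.
\end{proof}

\begin{proposition}\label{necks}
For any incomparable $a,b$ the neck $N(a,b)$ and the tail $T(a,b)$ are chains of the same size.
\end{proposition}
\begin{proof}
Suppose $N(a,b)$ is not a chain. Then it is the ordinal sum of a possibly empty chain $Y$ and a poset with two distinct minimal elements $a',b'$. Put
\[
P_1=\dn\{a,b\}\cup Y=\dn a'\setminus\{a'\}=\dn b'\setminus\{b'\},\qquad P_2=\up\{a',b'\}.
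\]
We claim that $Q=P_1\cup P_2$ is a connected component of $P$.

First we show, by induction downwards, that every upper cover $x$ of an element $u\in P_1$ lies in $Q$. If $u$ is maximal in $P_1$, it is covered by $a'$ and $b'$ and by nothing else. Otherwise it is covered by some $u'\in P_1$, and we may assume $x\ne u'$. Some $v$ covers both $x$ and $u'$, and $v\in Q$ by induction. Since $v$ covers an element of $P_1$, it lies in $P_1\cup\{a',b'\}$, and so $x\in P_1$. Thus $Q$ is an order filter.

Next we show, by induction upwards, that every lower cover $x$ of an element $u\in P_2$ lies in $Q$. This is clear for $u\in\{a',b'\}$. Otherwise $u$ covers some $u'\in P_2$. If $x\ne u'$, then $x$ and $u'$ cover a common element, which lies in $Q$ by induction. Hence $x\in Q$, and the claim is proved.

Lemma~\ref{lefschetz} now gives $|P_2|\ge|P_1|+2$. Its dual, applied to the decomposition $Q=\dn\{a,b\}\oplus(Y\cup P_2)$, gives $|P_1|\ge|P_2|+2$. This contradiction shows that all necks are chains, and dually so are all tails. Lemma~\ref{count} with $W=T(a,b)$ gives $|N(a,b)|\ge|T(a,b)|$, and the reverse inequality is dual.
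\end{proof}

\subsection{Identification of the poset}

\begin{theorem}\label{minuscule}
The poset $P$ is minuscule.
\end{theorem}
\begin{proof}
By Lemma~\ref{forks}(c) and its dual, a convex double-tailed or truncated diamond with middle $\{a,b\}$ consists of $a$, $b$, an upper segment of $T(a,b)$ and a lower segment of $N(a,b)$. So (D1)--(D3) follow from Proposition~\ref{necks}, and $P$ is $d$-complete.

Apply Theorem~\ref{coloring} to a connected component $P'$ of $P$. Let $p$ be the least element of some color $i$. We claim that $\dn p$ is a chain. If it is not, then descending from $p$ through unique lower covers we reach an element with two lower covers $a,b$, and $p\in N(a,b)$. By Proposition~\ref{necks} the element $p$ is then the top of a double-tailed diamond interval, whose bottom has color $i$ as well. This contradicts the choice of $p$.

The colors along the chain $\dn p$ form a path in the tree $\Gamma$ ending at $i$. Hence the number $\nu$ of elements below $p$ with color adjacent to $i$ is at most $1$. By parts (a) and (d) of Theorem~\ref{coloring},
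\[
\langle w_{P'}\la,\alpha_i^\vee\rangle=-1+\nu\le0.
\]
So $w_{P'}\la$ is antidominant. The irreducible integrable module with highest weight $\la\neq0$ thus has a lowest weight and is finite-dimensional. It follows that $\Gamma$ is of finite type and $P'$ is minuscule.
\end{proof}

\section{Straightening laws on minuscule lattices}\label{classification}

In this section $P$ is a minuscule poset. By Theorem~\ref{seshadri} the lattice $\cJ(P)$ carries a law with smooth variety, so Lemma~\ref{forks} and Proposition~\ref{necks} apply to $P$.

\subsection{The normal form}

Let $\de=\{a,b\}$ be an incomparable pair with tail $w_1>\dots>w_m$ and neck $y_1<\dots<y_m$. The number $m=m_\de$ is positive exactly when $\de$ is a fork. For an order ideal $J$ such that $a$ and $b$ are minimal in $P\setminus J$ consider the order ideals
\begin{equation}\label{CD}
C_i=J\setminus\{w_1,\dots,w_i\},\qquad D_k=J\cup\{a,b,y_1,\dots,y_k\},\qquad 0\le i,k\le m.
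\end{equation}
By Lemma~\ref{forks}(c) and its dual, the elementary terms of $\cJ(P)$ are precisely the terms $(J+a,J+b;C_i,D_k)$. We arrange the elementary coefficients of a law $r$ into square matrices, its \textbf{blocks}
\[
M_\de(J)=\big(r^{J+a,J+b}_{C_iD_k}\big)_{0\le i,k\le m}.
\]
If $\de$ is not a fork, the block is a scalar, which we denote $t(J;a,b)$.

\begin{lemma}\label{blocks}
If $R(r)$ is a domain, then all blocks are nonzero. If $V(r)$ is smooth, then all blocks are invertible.
\end{lemma}
\begin{proof}
The second claim follows from Lemmas~\ref{independence} and~\ref{support}. For the first, put $A=J+a$ and $B=J+b$. Since $X_AX_B\ne0$, we may choose an inclusion-minimal interval $[C,D]$ with $\gamma=r^{AB}_{CD}\ne0$. After restricting to it we have $X_AX_B=\gamma X_CX_D$.

Suppose this term is not elementary. Up to duality and exchanging $a$ with $b$, there is $z\in D\setminus(A\cup B)$ with $z\not>b$. The order ideal $Z=A\cup\dn z$ is incomparable with $B$, and $\gamma X_CX_ZX_D=X_A(X_BX_Z)$. Straightening $X_BX_Z$ turns the right-hand side into a combination of standard monomials divisible by $X_A$. The monomial on the left is standard and not divisible by $X_A$, a contradiction.
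\end{proof}

\begin{lemma}\label{transport}
Suppose that all scalar blocks of $r$ are nonzero. Let $a,b,z$ be distinct minimal elements of $P\setminus J$ such that $\{b,z\}$ is not a fork. Then for $\de=\{a,b\}$
\begin{equation}\label{transporteq}
M_\de(J)_{ik}\,\sigma_k=\tau_i\,M_\de(J+z)_{ik},
\end{equation}
where
\[
\sigma_k=t(J+a;b,z)\prod_{l=1}^k t(D_{l-1};y_l,z),\qquad
\tau_i=t(J;b,z)\prod_{l=1}^i t(C_l;w_l,z).
\]
\end{lemma}
\begin{proof}
All upper covers of tail elements and all lower covers of neck elements belong to $D_m\setminus C_m$. It follows that $z$ is incomparable with every element of this set and forms no fork with any $w_l$ or $y_l$. In particular, $\sigma_k$ and $\tau_i$ are defined. We restrict the law to $[C_m,D_m+z]$.

Each of the subintervals $[J+a,D_m+z]$ and $[C_m,J+b+z]$ is the product of a chain and a two-element chain. Its elementary terms are its unit squares, and their coefficients are nonzero. By Lemma~\ref{elementary} the law on it is a rescaling of the Hibi law $X_AX_B=X_{A\cap B}X_{A\cup B}$. Thus on these two subintervals, respectively,
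\begin{equation}\label{ladder}
X_{J+a+z}X_{D_k}=\sigma_kX_{J+a}X_{D_k+z},\qquad X_{C_i+z}X_{J+b}=\tau_iX_{C_i}X_{J+b+z}.
\end{equation}

Let $\gamma$ be the coefficient of $X_{C_i}X_{D_k+z}$ in $X_{J+b}X_{J+a+z}$. Every standard monomial in this product remains standard when multiplied by $X_{J+a}$. So $\gamma$ is the coefficient of $X_{C_i}X_{J+a}X_{D_k+z}$ in $X_{J+a}X_{J+b}X_{J+a+z}$. By Lemma~\ref{support} the latter product also equals
\[
\sum_{i',k'}M_\de(J)_{i'k'}\,X_{C_{i'}}\,(X_{J+a+z}X_{D_{k'}}).
\]
Straightening the bracket gives standard monomials $X_{C_{i'}}X_EX_{E'}$ with $E\subset J+a\subset E'$. Only those with $i'=i$ and $E=J+a$ matter, and they are given by the first formula in~\eqref{ladder}. Hence $\gamma=M_\de(J)_{ik}\sigma_k$. The dual computation, with $X_{J+b+z}$ in place of $X_{J+a}$, gives $\gamma=\tau_iM_\de(J+z)_{ik}$.
\end{proof}

\begin{definition}
Let $M=(M_\de)$ be a tuple of square matrices of sizes $m_\de+1$ indexed by the forks. We denote by $r_M$ the law whose scalar blocks are all $1$ and whose other blocks are $M_\de(J)=M_\de$ for all $J$.
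\end{definition}

By Lemma~\ref{elementary} there is at most one such law. Its existence is proved in the next subsection.

\begin{proposition}\label{normalform}
A law whose scalar blocks are all $1$ has the form $r_M$. A law whose blocks are all nonzero acquires this form after rescaling the variables.
\end{proposition}
\begin{proof}
Suppose the scalar blocks are all $1$ and let $\de=\{a,b\}$ be a fork. Any $J$ for which $M_\de(J)$ is defined is obtained from $\dn\de\setminus\de$ by adding elements $z$ one at a time. By Lemma~\ref{forks}(b) one of $\{a,z\}$, $\{b,z\}$ is not a fork, so by~\eqref{transporteq} the block does not change. This proves the first claim.

Now let all blocks be nonzero. Suppose that in Lemma~\ref{transport} neither $\{a,z\}$ nor $\{b,z\}$ is a fork. Take a nonzero entry of $M_\de(J)$ and compare~\eqref{transporteq} with the same identity with $a$ and $b$ exchanged. We get
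\begin{equation}\label{cocycle}
\frac{t(J+a;b,z)}{t(J;b,z)}=\frac{t(J+b;a,z)}{t(J;a,z)}.
\end{equation}

Call $J+a+b$ the top of the scalar block $t(J;a,b)$. We rescale the variables $X_K$ in order of increasing $|K|$. Suppose that all scalar blocks with tops of size less than $|K|$ already equal $1$. Those with top $K$ are indexed by the pairs of maximal elements of $K$ which are not forks. By~\eqref{cocycle}, two such pairs with a common element give equal scalars. Any two disjoint such pairs both meet a third one, since otherwise there would be a $4$-cycle of forks. So all scalar blocks with top $K$ are equal. Rescaling $X_K$ makes them $1$ and does not affect the blocks treated earlier.
\end{proof}

\subsection{Twisted bases}

By Lemma~\ref{blocks} and Proposition~\ref{normalform} we may scale the weight vectors $v_J\in U$ so that $r^0=r_{M^0}$, where all $M^0_\de$ are invertible. We will realize the other laws on the same variety $F$ by changing the basis of $U$.

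For a fork $\de=\{a,b\}$ the colors of the neck form a path of type $A_{m_\de}$. Let $G_\de\subset G$ be the corresponding subgroup $SL_{m_\de+1}$. In the notation~\eqref{CD}, the vectors $v_{D_0},\dots,v_{D_m}$ span its standard representation or the dual one.

\begin{lemma}\label{subgroups}
\hfill
\begin{enumerate}[label=(\alph*)]
\item If $J$ contains exactly one element of $\de$, then $G_\de$ fixes $v_J$.
\item Let $C$ and $C+b$ be order ideals with $a\in C$ and $b\notin C$. Then $G_\de$ preserves the spans $\langle v_J\mid J\supset C+b\rangle$ and $\langle v_J\mid J\subset C\rangle$.
\item A fork contained in $\dn\de\cup N(\de)$ is contained in $\dn\de$. If $\de\not\subset\dn\de'$ and $\de'\not\subset\dn\de$, then $G_\de$ and $G_{\de'}$ commute.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\in P$ have the color $\kappa(y_k)=\kappa(w_k)$. Then $p$ is comparable with $w_k$ and $y_k$, and $p\neq a,b$ by Theorem~\ref{coloring}(b). Hence $p$ is either below both $a$ and $b$ or above both.

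In the situation of (a) such a $p$ can be neither added to $J$ nor removed from it. In (b), if $p$ can be removed from $J\supset C+b$, then $p>b$ and so $p\notin C+b$. If $p$ can be added to $J\subset C$, then $p<a$ and so $p\in C$.

The first claim in (c) holds because an element of $N(\de)$ is comparable with everything in $\dn\de\cup N(\de)$. Under the hypothesis of the second claim it follows that no element of $N(\de)$ is comparable with an element of $N(\de')$. Their colors are then distinct and nonadjacent.
\end{proof}

Choose arbitrary elements $g_\de\in G_\de$. The components of $P$ are graded, and the two elements of a fork have the same rank. Define
\[
g_J=\prod_{\de\subset J}g_\de,\qquad u_J=g_Jv_J,
\]
where the ranks of the forks increase from left to right. Factors of equal rank commute by Lemma~\ref{subgroups}(c). By the same lemma, if $C+b$ covers $C$, then
\begin{equation}\label{step}
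g_{C+b}=g_C\prod_{b\in\de\subset C+b}g_\de,
\end{equation}
because each new factor commutes with all old factors of equal or greater rank.

\begin{proposition}\label{twisted}
The $u_J$ form a basis of $U$. In the dual coordinates the homogeneous coordinate ring of $F$ is $R(r_M)$ with $M_\de=M^0_\de\,[g_\de]$, where $[g_\de]$ is the matrix of $g_\de$ in the basis $v_{D_0},\dots,v_{D_m}$ for $J=\dn\de\setminus\de$.
\end{proposition}
\begin{proof}
\emph{Step 1: spans.} We claim that for every $C\in\cJ(P)$
\begin{equation}\label{spans}
\langle u_J\mid J\supset C\rangle=g_C\langle v_J\mid J\supset C\rangle,\qquad
\langle u_J\mid J\supsetneq C\rangle=g_C\langle v_J\mid J\supsetneq C\rangle.
\end{equation}
Indeed, by~\eqref{step} and Lemma~\ref{subgroups}(b) the elements $g_{C+b}$ and $g_C$ have the same effect on the subspace $\langle v_J\mid J\supset C+b\rangle$. So the first equality for all $C+b$ implies the second for $C$, which in turn implies the first for $C$. In particular, the $u_J$ form a basis. The other half of Lemma~\ref{subgroups}(b) similarly gives~\eqref{spans} with all inclusions reversed.

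\emph{Step 2: the new coordinates satisfy a law.} Let $\Omega\subset S^2U$ be the annihilator of the quadrics vanishing on $F$. It is $G$-stable, and its dimension is the number of pairs $C\subset D$. Since $r^0$ is a law, for each such pair $\Omega$ contains a tensor of the form $v_Cv_D$ plus a combination of products $v_Av_B$ with $A$ and $B$ strictly between $C$ and $D$. Apply $g_C$ to these tensors and take linear combinations over $D$. By~\eqref{spans} we obtain elements
\[
\omega_{CD}\in\Omega\cap\big(u_Cu_D+S^2\langle u_J\mid J\supsetneq C\rangle\big).
\]
After subtracting suitable multiples of the $\omega_{C'D'}$ with $C'\supsetneq C$ we may assume that $u_Cu_D$ is the only standard monomial in $\omega_{CD}$. Then the $\omega_{CD}$ form a basis of $\Omega$, and they are determined by this last property. The dual argument therefore produces the same tensors and shows that $\omega_{CD}\in u_Cu_D+S^2\langle u_J\mid J\subsetneq D\rangle$.

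Hence a nonstandard product $u_Au_B$ occurs in $\omega_{CD}$ only if $(A,B;C,D)$ is a term. This says that the coordinates dual to the $u_J$ satisfy on $F$ relations $q_{AB}$ of the required shape. Standard monomials span the quotient by these relations. By Theorem~\ref{seshadri} their number in each degree is the value of the Hilbert function of $F$. So the relations form a law and define the coordinate ring of $F$.

\emph{Step 3: the blocks.} By Lemmas~\ref{restriction} and~\ref{support}, the intersection of $F$ with the span of the $u_K$, $K\in[C_m,D_m]$, is the quadric
\[
X_{J+a}X_{J+b}=\sum_{i,k}M_\de(J)_{ik}X_{C_i}X_{D_k}.
\]

Let $\de=\{a,b\}$ not be a fork and let $K\in[J,D_0]$. By~\eqref{step} the element $g_K^{-1}g_{D_0}$ is a product of factors $g_{\de'}$ with $\de'\subset D_0$ and $\de'\not\subset K$. Each such $\de'$ has exactly one element in $K$, so $u_K=g_{D_0}v_K$ by Lemma~\ref{subgroups}(a). As $g_{D_0}$ preserves $F$, the scalar block is the same as for $r^0$, i.e.\ it is $1$. By Proposition~\ref{normalform} our law has the form $r_M$.

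Now let $\de$ be a fork and take $J=\dn\de\setminus\de$. Write $g_{D_0}=gg_\de$. By Lemma~\ref{subgroups}(c) we have $u_{D_k}=gg_\de v_{D_k}$ for all $k$. Let $K$ be any other element of $[C_m,D_m]$. Then $g_K^{-1}g$ is a product of factors $g_{\de'}$ with $\de'\subset D_0$, $\de'\not\subset K$ and $\de'\ne\de$. Since $\de$ is the only incomparable pair in $D_0\setminus C_m$, each such $\de'$ again has exactly one element in $K$. So $u_K=gv_K$. As $g$ preserves $F$, we get $M_\de=M^0_\de[g_\de]$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Proposition~\ref{twisted} realizes on $F$ every tuple $M$ with $\det M_\de=\det M^0_\de$ for all $\de$. Fix a fork $\de$ and multiply all $u_J$ with $J\supset\de$ by $c\in\bC^*$. This keeps the scalar blocks equal to $1$ and multiplies $M_\de$ by $c$. Computing $M_{\de'}$ at $J=\dn\de'\setminus\de'$ and using Lemma~\ref{subgroups}(c), we see that $M_{\de'}$ is unchanged unless $\de\subset\dn\de'$. Going through the forks in order of increasing rank we can therefore adjust all determinants. Rescaling multiplies the blocks by diagonal matrices which do not depend on $M$, so every tuple of invertible matrices is realized on $F$.

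Such tuples are dense. By Lemma~\ref{elementary} the law $r_M$ exists for all $M$ and depends on $M$ polynomially. The resulting family is flat, since the standard monomials are a basis in every fibre. The rest of (a) follows from Lemma~\ref{blocks}, and (b) follows from that lemma and Proposition~\ref{normalform}. Restricting the family to a line through $M$ and $M^0$ exhibits $V(r_M)$ as a flat degeneration of $F$. Relative poset polytopes are treated in Corollary~\ref{relative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume (i). By Section~\ref{smooth} the ring $R(r)$ is a domain and $\cL=\cJ(P)$ for a minuscule poset $P$. Now (iii) follows from parts (b) and (a) of Theorem~\ref{thmB}.

Assume (iii). The law $r^0$ is homogeneous for the weights $w(J)=|J|$, because the $v_J$ are weight vectors. Its Gr\"obner degeneration to $R(0)$ gives (ii).

Finally, (ii) implies (i) by Proposition~\ref{equivariant}.
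\end{proof}

\subsection{Applications to poset polytopes}

Let $<'$ be an order on $P$ weaker than $<$. For $J_1,J_2\in\cJ(P)$ let $J_1*'J_2$ be the $<'$-ideal generated by $(J_1\cap J_2)\cap(\max_{<'}J_1\cup\max_{<'}J_2)$. Assume, as in \cite{FM}, that $\cJ(P)$ is closed under $*'$. The \textbf{relative poset polytope} is the convex hull of the indicator vectors of the sets $\max_{<'}J$, $J\in\cJ(P)$. Its toric variety is denoted $H(P,<,<')$.

\begin{cor}\label{relative}
If $P$ is minuscule, then every $H(P,<,<')$ is a flat degeneration of $F$.
\end{cor}
\begin{proof}
By \cite[Subsection 2.2]{FM} the toric ideal is generated by the binomials $X_{J_1}X_{J_2}-X_{J_1*'J_2}X_{J_1\cup J_2}$, and the standard monomials form a basis of the quotient. Since $J_1*'J_2\subset J_1\cap J_2$, this is a law whose ring is a domain. Now apply Theorem~\ref{thmB}(b).
\end{proof}

The semitoric Gr\"obner degenerations of $H(P,<,<')$ described in \cite[Subsection 2.3]{FM} therefore also lie in the closure of the orbit of $F$ in the Hilbert scheme. For all other posets we obtain a negative result.

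\begin{cor}
The Hibi variety of a finite poset $P$ has a smoothing equivariant for the weights $w(J)=|J|$ if and only if $P$ is minuscule.
\end{cor}
\begin{proof}
Let $P$ be minuscule. The laws $r_M$ with $M_\de=\operatorname{diag}(1,t,\dots,t)$ give a smoothing of the Hibi law. The $\bC^*$-action fixes their elementary coefficients, so they are homogeneous by Lemma~\ref{elementary}.

Conversely, suppose that an equivariant smoothing exists. The Hibi ring is Cohen--Macaulay, so the smoothing comes from a flat family of bigraded rings. In the multigraded Hilbert scheme (\cite{HS}) consider the closure of the locus of ideals defining smooth varieties. It contains the Hibi ideal and is stable under rescaling, so it contains the ideal of $R(0)$. Thus $R(0)$ has an equivariant deformation with smooth general fibre, and we apply Proposition~\ref{equivariant} and Theorem~\ref{minuscule}.
\end{proof}

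\begin{example}\label{quadrics}
For $\Gr(2,4)$ there is one fork, and $r_M$ is the single relation
\[
X_{14}X_{23}=\begin{pmatrix}X_{13}&X_{12}\end{pmatrix}M\begin{pmatrix}X_{24}\\X_{34}\end{pmatrix}.
\]
Up to rescaling, an invertible diagonal $M$ gives Hodge's law and an invertible antidiagonal $M$ gives the PBW law. The matrix units $E_{00}$ and $E_{10}$ give the order and the chain polytope.

On the other hand, consider the lattice $0<j<a,b<1$, which is not minuscule. The relation $X_aX_b=X_0X_1+X_j^2$ makes the smooth three-dimensional quadric an algebra with straightening laws in the ordinary, one-sided sense. So symmetry is needed in Theorem~\ref{thmA}(i), and equivariance is needed in Theorem~\ref{thmA}(ii).
\end{example}

\begin{example}
For $\Gr(2,5)$ there are two forks. The laws $r_M$ are obtained from the five Pl\"ucker relations by substituting arbitrary linear forms in $X_{12},X_{13}$ for these two variables, and likewise for $X_{35},X_{45}$. Sending $X_{13}$ and $X_{35}$ to zero leaves both matrices nonzero but produces the relation $X_{15}X_{23}=0$. Thus the nonvanishing of the blocks in Lemma~\ref{blocks} is not sufficient for $R(r_M)$ to be a domain. We do not determine here which singular members of the family are irreducible.
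\end{example}

\end{document}
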